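\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Schauder estimates up to thin manifolds]{Sharp Schauder estimates of every order for elliptic equations degenerating on lower dimensional manifolds}
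\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity of weak solutions to
\[
-\dive(|y|^aA\D u)=|y|^af+\dive(|y|^aF),\qquad (x,y)\in\R^{d-n}\times\R^n,
\]
across $\{y=0\}$, where $n\ge2$ and $a+n>0$. For $a\ne0$, the $C^{k,\alpha}$ estimate holds for all operators with a given ellipticity ratio in the normal directions if and only if $k+\alpha<\alpha_\sharp$. The number $\alpha_\sharp$ is given by a one-dimensional eigenvalue problem and depends strictly monotonically on the ratio. This answers two questions of Cora, Fioravanti and Vita, about estimates of higher order and about the effect of anisotropy. Moreover $\alpha_\sharp>1$ for every $a<0$, so that their $C^{1,\alpha}$ theory requires no restriction on the ellipticity. The main new tool is a sharp spectral gap inequality on the sphere, proved by a two-point maximum principle on the simplex.
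\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the exact range of validity of H\"older and Schauder estimates for the equation
\begin{equation}\label{PDE}
-\dive(|y|^aA\D u)=|y|^af+\dive(|y|^aF)\qquad\text{in }B_1\subset\R^d.
\end{equation}
We write $z=(x,y)\in\R^{d-n}\times\R^n$ with $2\le n\le d$, and we always assume $a+n>0$. For $a\neq0$ the weight vanishes or blows up on $\Sigma_0=\{y=0\}$. The matrix $A$ is symmetric, and for some $0<\lambda\le\Lambda$
\begin{equation}\label{ell}
\lambda\mathbb I\le A(z)=\begin{pmatrix}A_1&A_2\\A_2^\top&A_3\end{pmatrix}\le\Lambda\mathbb I,
\end{equation}
where the block $A_3$ has size $n\times n$. A weak solution is a function $u\in H^{1,a}(B_1)$ such that
\begin{equation}\label{weak}
\int_{B_1}|y|^a(A\D u+F)\cdot\D\phi=\int_{B_1}|y|^af\phi\qquad\text{for all }\phi\in C_c^\infty(B_1).
\end{equation}
Test functions need not vanish on $\Sigma_0$, so \eqref{weak} encodes a homogeneous conormal condition there.

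\subsection*{Background and motivations}
H\"older continuity with an unspecified exponent goes back to Fabes, Kenig and Serapioni \cite{FKS}. In codimension one, the conormal problem has a Schauder theory of every order \cite{STV,TTV}. For $n\ge2$ the regularity is limited by homogeneous solutions, as is typical of edge operators \cite{Maz}.

The closest earlier work is that of Cora, Fioravanti and Vita \cite{CFV}. Suppose that $\lambda_*\mathbb I\le A_3\le\Lambda_*\mathbb I$ on $\Sigma_0$, and put $\kappa=\lambda_*/\Lambda_*$. For $\mu>0$ let
\[
\mathsf r(\mu)=\frac{2-a-n+\sqrt{(2-a-n)^2+4\mu}}2
\]
be the positive root of $t(t+a+n-2)=\mu$. Theorems 1.1 and 1.2 of \cite{CFV} give $C^{k,\alpha}$ estimates for $k\in\{0,1\}$ and $k+\alpha<\alpha_*=\mathsf r(\mu_*)$, where
\[
\mu_*=\kappa^{|a|/2}(n-1)\quad\text{if }n\ge3,\qquad
\mu_*=\Big(\frac4\pi\arctan\kappa^{|a|/4}\Big)^2\quad\text{if }n=2.
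\]
In particular, if $1-n<a<0$ the gradient estimate is available only when $\kappa$ is close enough to $1$. Two problems are posed in the introduction of \cite{CFV}. The first is whether anisotropy really lowers the regularity. The second is to prove estimates of order $k\ge2$, which the approximation by perforated domains used there cannot give \cite[Remark 6.2]{CFV}. The sequel \cite{CFV2} proves smoothness of axially symmetric solutions when $A=\mathbb I$ and the right-hand side vanishes. The Dirichlet problem on $\Sigma_0$, which we do not consider, is studied in \cite{Fio}. The case $d=n$, $a=2$ also arises in the insulated conductivity problem, where Dong, Li and Yang \cite{DLY} and Li and Zhao \cite{LZ} express gradient bounds through the eigenvalue \eqref{mu1} below.

\subsection*{Main results and strategies}
Call \emph{ratio} of a positive definite matrix its smallest eigenvalue divided by its largest one. Given $\kappa\in(0,1]$, our assumption on the anisotropy is the pointwise condition
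\begin{equation}\label{ratio}
A_3(z)\text{ has ratio at least }\kappa\text{ for every }z\in\Sigma_0\cap B_1.
\end{equation}
Set $\tau=1/\kappa$ if $a\ge0$ and $\tau=\kappa$ if $a<0$, and let
\[
m(\theta)=(\cos\theta)^{n-2}(\cos^2\theta+\tau\sin^2\theta)^{a/2}.
\]
We define
\begin{equation}\label{sharp}
\mu_\sharp=\inf_{\varphi(0)=0}\frac{\int_0^{\pi/2}m\,(\varphi')^2\,d\theta}{\int_0^{\pi/2}m\,\varphi^2\,d\theta},\qquad
\alpha_\sharp=\alpha_\sharp(a,n,\kappa)=\mathsf r(\mu_\sharp),
\end{equation}
where the infimum is over nonzero Lipschitz functions.

For $\beta=k+\alpha$, with $k\geq0$ an integer and $\alpha\in(0,1)$, we write $C^\beta=C^{k,\alpha}$. We say that the data $(A,f,F)$ are \emph{of order $\beta$} if \eqref{ell} holds, $A$ is uniformly continuous when $\beta<1$, $A\in C^{\beta-1}(B_1)$ when $\beta>1$, and the following quantity is finite:
\[
[f,F]_\beta=\begin{cases}
\|f\|_{L^{p,a}(B_1)}+\|F\|_{L^{q,a}(B_1)}&\text{if }0<\beta<1,\\
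\|f\|_{L^{p,a}(B_1)}+\|F\|_{C^{\beta-1}(B_1)}&\text{if }1<\beta<2,\\
\|f\|_{C^{\beta-2}(B_1)}+\|F\|_{C^{\beta-1}(B_1)}&\text{if }\beta>2,
\end{cases}
\qquad p=\frac{d+a_+}{2-\beta},\quad q=\frac{d+a_+}{1-\beta}.
\]
For $\beta<2$ these are the hypotheses of \cite{CFV}. Data of order $\beta$ are also of every smaller non-integer order.

\begin{Theorem}[Sharp Schauder estimates]\label{T:main}
Let $a+n>0$ and $\kappa\in(0,1]$, and let $\beta>0$, $\beta\notin\Z$. Let $(A,f,F)$ be data of order $\beta$ satisfying \eqref{ratio}, and let $u$ be a weak solution to \eqref{PDE}.
\begin{itemize}
\item[i)] If $\beta<\alpha_\sharp$, then $u\in C^\beta_{\rm loc}(B_1)$ and
\begin{equation}\label{est}
\|u\|_{C^\beta(B_{1/2})}\le C\big(\|u\|_{L^{2,a}(B_1)}+[f,F]_\beta\big).
\end{equation}
If also $\beta>1$, the $y$-components of $A\D u+F$ vanish on $\Sigma_0\cap B_1$.
\item[ii)] If $\beta>\alpha_\sharp$, $\alpha_\sharp\notin\Z$ and $A$ is H\"older continuous, then $u\in C^{\alpha_\sharp}_{\rm loc}(B_1)$, and $\|u\|_{C^{\alpha_\sharp}(B_{1/2})}$ is bounded by the right-hand side of \eqref{est}.
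\end{itemize}
The constant depends only on $d,n,a,\lambda,\Lambda,\kappa,\beta$ and on the stated regularity of $A$ (its modulus of continuity, or its H\"older exponent and norm). Conversely:
\begin{itemize}
\item[iii)] If $a\ne0$ and $\beta\ge\alpha_\sharp$, there are data of order $\beta$ satisfying \eqref{ratio} and a weak solution which does not belong to $C^\beta(B_{1/2})$.
\end{itemize}
\end{Theorem}

When $\alpha_\sharp$ is an integer we obtain all smaller exponents, and we make no claim at the endpoint. The next statement describes the threshold.

\begin{Proposition}[The optimal exponent]\label{P:exp}
Let $a+n>0$ and $a\ne0$.
\begin{itemize}
\item[i)] $\alpha_\sharp$ is strictly increasing in $\kappa\in(0,1]$.
\item[ii)] $\alpha_\sharp>\alpha_*$ for every $\kappa<1$, and $\alpha_\sharp=\alpha_*$ for $\kappa=1$.
\item[iii)] If $a>0$, then $\alpha_\sharp<1$. If $a<0$, then $\mu_\sharp\ge a+n-1+|a|\kappa$, and hence $\alpha_\sharp>1$.
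\item[iv)] As $\kappa\downarrow0$, the exponent $\alpha_\sharp$ decreases to
\[
\alpha_0=\begin{cases}(1-a)_+&\text{if }a>0,\\ \max\{1,\,2-a-n\}&\text{if }a<0.\end{cases}
\]
\end{itemize}
\end{Proposition}

By i), the loss of regularity caused by anisotropy is real for every $a\neq0$. By iii), if $\kappa$ and $a+n$ are fixed and $n\to\infty$, then $\alpha_\sharp\to\infty$. Thus estimates of every order occur for every ratio, whereas $\mu_*\to0$ in this regime unless $\kappa=1$. Since \eqref{ratio} always holds with $\kappa=\lambda/\Lambda$, the two results above have the following immediate consequence.

\begin{Corollary}[No restriction on the ellipticity]
Let $a+n>0$ and $a\ne0$. If $a<0$ and the data are of some order greater than $1$, then weak solutions belong to $C^{1,\alpha}_{\rm loc}(B_1)$ for some $\alpha>0$, whatever the value of $\Lambda/\lambda$. For $\beta\notin\Z$, the estimate \eqref{est} holds for all ellipticity constants if and only if $\beta\le\alpha_0$.
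\end{Corollary}

\begin{remark}
The loss of regularity can be seen on an elementary example. Let $A$ be constant with $A_3=\diag(\tau,1,\dots,1)$, $\tau>1$, and let $u=y_1|y|^{2-a}$. Then
\[
\dive(|y|^aA\D u)=\big(2\tau+(2-a)(2\tau+n-1)\big)y_1 .
\]
So $u$ is a solution when $a=2+\frac{2\tau}{2\tau+n-1}$, and it is homogeneous of degree $\frac{n-1}{2\tau+n-1}$. This degree tends to $0$ as $\tau\to\infty$, although $a$ stays in $(2,3)$.
\end{remark}

Theorem \ref{T:main} combines a spectral result with a regularity result for individual operators. For a symmetric positive definite $n\times n$ matrix $M$, consider on $\Sph$
\[
w_M(\sigma)=(M\sigma\cdot\sigma)^{a/2},\qquad \cL_Mg=w_M^{-1}\dive_\sigma(w_M\D_\sigma g),
\]
and set
\begin{equation}\label{mu1}
\mu_1(M)=\text{the first positive eigenvalue of }-\cL_M,\qquad\gamma(M)=\mathsf r(\mu_1(M)).
\end{equation}

\begin{Theorem}[Sharp spectral gap]\label{T:gap}
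Let $a+n>0$. If $M$ has ratio at least $\kappa$, then
\[
\mu_\sharp\le\mu_1(M)\le n-1 .
\]
If $a\ne0$, then $\mu_1(M)=\mu_\sharp$ if and only if $M$ is orthogonally conjugate to a multiple of $M_\tau=\diag(\tau,1,\dots,1)$.
\end{Theorem}

\begin{Theorem}[Estimates for a given operator]\label{T:op}
Statements i) and ii) of Theorem \ref{T:main} remain true if $\alpha_\sharp$ is replaced by any $\gamma_0>0$ and \eqref{ratio} is replaced by
\[
\gamma(A_3(z))\ge\gamma_0\qquad\text{for every }z\in\Sigma_0\cap B_1.
\]
The constant then depends on $\gamma_0$ instead of $\kappa$.
\end{Theorem}

Theorem \ref{T:op} is optimal too, see Proposition \ref{P:opt}. The number $\gamma(M)$ already appears in the Liouville theorem \cite[Theorem 1.4]{CFV}, and $\alpha_*$ was introduced there as a lower bound for it. Accordingly, the essentially new cases of Theorem \ref{T:op} are the orders above $2$ and the endpoint. The easy upper bound in Theorem \ref{T:gap} is \cite[Lemma 5.1]{DLY}.

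For the lower bound we diagonalize $M$. An eigenfunction which is odd in some coordinate can be compared with a one-dimensional barrier. The difficulty lies in eigenfunctions which are even in all coordinates. These are functions on the simplex $\{(\sigma_1^2,\dots,\sigma_n^2)\}$, where $\cL_M$ becomes a Wright--Fisher operator with selection. We estimate their modulus of continuity in the total variation distance, and the \emph{same} barrier turns out to control it. The use of couplings and two-point maximum principles for eigenvalue bounds comes from Chen--Wang \cite{CW} and Andrews--Clutterbuck \cite{AC}. Couplings of diffusions of Wright--Fisher type were developed by Ethier and Kurtz \cite{EK}.

The proof of Theorem \ref{T:op} needs no regularization. Below the degree $\gamma(A_3)$, every equation with constant coefficients and polynomial data has a polynomial solution. We combine this fact with the pointwise classes of Calder\'on and Zygmund \cite{CZ} and with a dyadic comparison argument in the manner of \cite{Caf,Wang}. This yields a Taylor expansion at each point of $\Sigma_0$, and interior estimates do the rest.

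\subsection*{Structure of the paper}
Section \ref{S:2} collects the functional tools and constructs special solutions. Section \ref{S:3} proves Theorem \ref{T:gap} and Proposition \ref{P:exp}. Section \ref{S:4} treats constant coefficients, and Section \ref{S:5} proves Theorem \ref{T:op}. Section \ref{S:6} gives the counterexamples and completes the proof of Theorem \ref{T:main}. Section \ref{S:7} deals with curved manifolds.

\subsection*{Notation}
We put $N=a+n$ and $D=d+a_+$. Balls in $\R^j$ are denoted by $B_r^j$, and $B_r=B_r^d$. We write $L^{p,a}=L^p(|y|^adz)$. The spaces $H^{1,a}(B_r)$ and $H_0^{1,a}(B_r)$ are the completions of $C^\infty(\overline{B_r})$ and $C_c^\infty(B_r)$ in the norm $\|u\|_{L^{2,a}}+\|\D u\|_{L^{2,a}}$. For a polynomial $P$, $|P|$ is the sum of the absolute values of its coefficients. If $s\le0$, the only polynomial of degree less than $s$ is $0$. For a vector $G\in\R^d$, $G_y\in\R^n$ denotes its last $n$ components.

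\section{Functional setting and special solutions}\label{S:2}

\subsection{Basic inequalities}
The weighted measure of $B_r$ is $cr^{d+a}$. We use the scale invariant quantities
\[
\|g\|_{r,\ell}=\Big(\frac{\int_{B_r}|y|^a|g|^\ell}{\int_{B_r}|y|^a}\Big)^{1/\ell},\qquad\|g\|_r=\|g\|_{r,2},\qquad E_r(u)=\|u\|_r+r\|\D u\|_r.
\]
From \cite[Sections 2 and 3]{CFV} we take the Sobolev and Poincar\'e--Wirtinger inequalities
\begin{align}
\|u\|_{r,t}&\le Cr\|\D u\|_r&&\text{for }u\in H^{1,a}_0(B_r),\ \ 2\le t<\infty,\ \ t(D-2)\le2D,\label{sob}\\
\inf_{c\in\R}\|u-c\|_r&\le Cr\|\D u\|_r&&\text{for }u\in H^{1,a}(B_r).\label{pw}
\end{align}
From now on $\ell$ denotes an exponent with $\ell=2$ or $D/2<\ell<2$. Its conjugate exponent is admissible in \eqref{sob}. By the Lax--Milgram theorem, for $f\in L^{\ell,a}$ and $F\in L^{2,a}$ there is a unique weak solution in $B_r$ in each coset of $H^{1,a}_0(B_r)$ in $H^{1,a}(B_r)$. Testing with $u$, or with $u$ times the square of a cut-off function, gives
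\begin{align}
E_r(u)&\le C\big(r^2\|f\|_{r,\ell}+r\|F\|_r\big)&&\text{for solutions }u\in H^{1,a}_0(B_r),\label{energy}\\
E_{r'}(u)&\le C\big(\|u\|_r+r^2\|f\|_{r,\ell}+r\|F\|_r\big)&&\text{for solutions }u\in H^{1,a}(B_r).\label{cacc}
\end{align}
In \eqref{cacc}, $r'<r$ and the constant depends also on $r'/r$.

\subsection{Homogeneous solutions}
Let $A$ be constant and $M=A_3$. Write $M^{-1/2}y=\rho\sigma$ with $\rho>0$ and $\sigma\in\Sph$. Then $|y|^a\,dy=\sqrt{\det M}\,\rho^{N-1}w_M\,d\rho\,d\sigma$, and for $v=v(y)$
\begin{equation}\label{polar}
\begin{gathered}
M\D v\cdot\D v=(\partial_\rho v)^2+\rho^{-2}|\D_\sigma v|^2,\\
|y|^{-a}\dive(|y|^aM\D v)=\partial^2_\rho v+\frac{N-1}\rho\partial_\rho v+\frac1{\rho^2}\cL_Mv.
\end{gathered}
\end{equation}
Let $g$ be an eigenfunction for $\mu_1(M)$, let $\gamma=\gamma(M)$, and set
\begin{equation}\label{h}
h(y)=\rho^\gamma g(\sigma).
\end{equation}
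By \eqref{polar}, $h$ solves the homogeneous equation for $y\ne0$. We have $\gamma+N-2=\mu_1(M)/\gamma>0$. Cutting $h$ off in $\{|y|<\e\}$ produces an error of squared $H^{1,a}$ norm $O(\e^{2\gamma+N-2})$, and the flux of $h$ through $\{|y|=\e\}$ is $O(\e^{\gamma+N-2})$. Hence $h$ is a weak solution in every ball of $\R^n$.

A weak solution $v(y)$ of the $n$-dimensional equation with matrix $M$ and data $(f,F)$ is also a weak solution in dimension $d$, with matrix $A$ and data $(f,(0,F))$. Indeed, the term $A_2\D_yv\cdot\D_x\phi$ integrates to zero in $x$.

\subsection{Polynomial solutions}
For a vector field $G$ and a function $f$, put
\[
\cS(G,f)=|y|^2(\dive G+f)+a\,y\cdot G_y .
\]
Outside $\Sigma_0$, the equation \eqref{PDE} reads $\cS(A\D u+F,f)=0$. For constant $A$ we write $\cT P=\cS(A\D P,0)$.

\begin{Lemma}[Polynomial solvability]\label{L:poly}
Let $A$ be constant and $0<\gamma\le\gamma(A_3)$. Let $f_0$ and $F_0$ be polynomials of degree less than $\gamma-2$ and $\gamma-1$ respectively. Then there is a polynomial $Q$ of degree less than $\gamma$ which is a weak solution with data $(f_0,F_0)$, and $|Q|\le C(|f_0|+|F_0|)$, where $C=C(d,n,a,\lambda,\Lambda,\gamma)$.
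\end{Lemma}

\begin{proof}
For an integer $1\le k<\gamma$, let $V_k$ be the space of homogeneous polynomials of degree $k$ vanishing on $\Sigma_0$. The operator $\cT$ maps $V_k$ to itself and commutes with $x$-derivatives. We claim that it is injective on $V_k$.

Suppose that $0\ne P\in V_k$ and $\cT P=0$. Choose a multi-index $\nu$ of maximal length with $H=\partial_x^\nu P\ne0$. Then $H$ depends only on $y$, is homogeneous of some degree $j\in[1,k]$, and $\cT H=0$. Writing $H=\rho^jg(\sigma)$, we get from \eqref{polar} that $-\cL_{A_3}g=j(j+N-2)g$. Since $0<j<\gamma(A_3)$, we have $j(j+N-2)<\mu_1(A_3)$. Therefore $g$ is constant and $j+N=2$. This forces $j=1$, so $g$ is odd and must vanish, a contradiction.

Thus $\cT$ is invertible on $V_k$. Its inverse is bounded uniformly in $A$, because $\mu_1$ is continuous and so the admissible matrices form a compact set. The polynomial $\cS(F_0,f_0)$ vanishes on $\Sigma_0$ and has degree less than $\gamma$. Hence we can solve $\cT Q=-\cS(F_0,f_0)$ with the required bound.

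To verify \eqref{weak}, put $G=A\D Q+F_0$ and integrate by parts in $\{|y|>\e\}$. Up to its sign, the boundary term is
\[
\e^{N-1}\int_{\R^{d-n}}\int_{\Sph}(\phi G_y)(x,\e\sigma)\cdot\sigma\,d\sigma\,dx .
\]
This is $O(\e^N)$, because $\phi G$ is smooth and $\int_{\Sph}\sigma\,d\sigma=0$.
\end{proof}

\section{The spectral problem on the sphere}\label{S:3}

The number $\mu_1(M)$ is unchanged by orthogonal conjugation and by multiplication of $M$ by a positive constant. So in this section we may take $M=\diag(b_1,\dots,b_n)$ with $\kappa\le b_i\le1$.

\subsection{The operator on the simplex and the barrier}
Let $\triangle=\{s\in\R^n: s_i\ge0,\ \sum_i s_i=1\}$, with vertices $e_1,\dots,e_n$. For $s\in\triangle$ set
\[
\pi_i(s)=\frac{b_is_i}{\sum_jb_js_j},\qquad V_i(s)=1-Ns_i+a\pi_i(s).
\]
On the sphere, the functions $s_i=\sigma_i^2$ satisfy $\Delta_\sigma s_i=2(1-ns_i)$ and $\D_\sigma s_i\cdot\D_\sigma s_j=4(s_i\delta_{ij}-s_is_j)$. Consequently $\D_\sigma\log w_M\cdot\D_\sigma s_i=2a(\pi_i-s_i)$. By the chain rule, for $g(\sigma)=G(\sigma_1^2,\dots,\sigma_n^2)$,
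\begin{equation}\label{WF}
\cL_Mg=4\sum_is_i\,\D^2G(s)[e_i-s,e_i-s]+2V(s)\cdot\D G(s).
\end{equation}
We shall use the fact that a smooth function on $\R^j$ which is even in each variable is a smooth function of the squares of the variables \cite{Whi,Sch}.

Consider the first Dirichlet eigenfunction of $-\cL_{M_\tau}$ on the hemisphere $\{\sigma_1>0\}$. It is positive, smooth up to the boundary, and unique up to a factor. Hence it is invariant under the orthogonal maps fixing $e_1$, and it has the form $\varphi(\theta)$ with $\sigma_1=\sin\theta$. It follows that its eigenvalue is $\mu_\sharp$, and that
\begin{equation}\label{phi}
m(\theta)\varphi'(\theta)=\mu_\sharp\int_\theta^{\pi/2}m\varphi>0\qquad\text{for }0\le\theta<\pi/2 .
\end{equation}
Define $\psi$ on $[0,1]$ by $\psi(\sin^2\theta)=\varphi(\theta)$. Then $\psi(t)\ge c\sqrt t$ with $c>0$. Moreover $\psi$ is smooth on $(0,1]$; at $t=1$ this holds because $r\mapsto\psi(1-r^2)$ is smooth and even near $0$. By \eqref{WF},
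\begin{equation}\label{ode}
4t(1-t)\psi''+2\big(1-Nt+a\Pi(t)\big)\psi'=-\mu_\sharp\psi,\qquad\text{where}\quad\Pi(t)=\frac{\tau t}{\tau t+1-t}.
\end{equation}
At $t=1$ this says $2(n-1)\psi'(1)=\mu_\sharp\psi(1)$. Together with \eqref{phi}, it shows that
\[
\psi'>0\quad\text{on }(0,1].
\]

For $s,s'\in\triangle$, let $\delta(s,s')=\sum_i(s_i-s_i')_+\in[0,1]$ be the total variation distance. The next lemma explains why a single barrier suffices.

\begin{Lemma}[Drift comparison]\label{L:drift}
For all $s\in\triangle$ and all $i$ we have $a\pi_i(s)\le a\Pi(s_i)$. Moreover, if $s\neq s'$ and $\{i:s_i>s_i'\}\subset I\subset\{i:s_i\ge s_i'\}$, then
\[
a\sum_{i\in I}\big(\pi_i(s)-\pi_i(s')\big)\le a\Pi(\delta(s,s')).
\]
\end{Lemma}

\begin{proof}
If $t\in[0,1]$, $U\in[\kappa t,t]$ and $Z\in[\kappa(1-t),1-t]$, then
\[
\frac{\kappa t}{\kappa t+1-t}\le\frac U{Z+U}\le\frac t{t+\kappa(1-t)}.
\]
By the choice of $\tau$, for either sign of $a$ we obtain
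\begin{equation}\label{elem}
a\frac U{Z+U}\le a\Pi(t).
\end{equation}
The first claim is the case $t=s_i$, $U=b_is_i$, $Z=\sum_{j\ne i}b_js_j$. For the second, put $t=\delta(s,s')$ and
\begin{gather*}
U=\sum_ib_i(s_i-s_i')_+,\qquad U'=\sum_ib_i(s_i'-s_i)_+,\\
Z=\sum_ib_i\min\{s_i,s_i'\},\qquad X=\sum_{i\in I}b_i\min\{s_i,s_i'\}.
\end{gather*}
Then $U,U'\in[\kappa t,t]$, $Z\in[\kappa(1-t),1-t]$, $X\in[0,Z]$, and
\[
\sum_{i\in I}\big(\pi_i(s)-\pi_i(s')\big)=\frac{X+U}{Z+U}-\frac X{Z+U'}.
\]
The right-hand side is affine in $X$. Its values at $X=0$ and $X=Z$ are $U/(Z+U)$ and $U'/(Z+U')$, and \eqref{elem} applies to both.
\end{proof}

\subsection{The sharp spectral gap}

\begin{proof}[Proof of Theorem \ref{T:gap}]
The coordinate functions have weighted mean zero, and $\sum_i|\D_\sigma\sigma_i|^2=(n-1)\sum_i\sigma_i^2$. Hence $\mu_1(M)\le n-1$.

Let $g$ be an eigenfunction for $\mu=\mu_1(M)$. The coordinate reflections commute with $\cL_M$. So we may assume that $g$ is either odd in some $\sigma_i$ or even in every coordinate.

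\smallskip\noindent\emph{Step 1. The odd case.}
Let $\nu$ be the first Dirichlet eigenvalue of $-\cL_M$ on $\{\sigma_i>0\}$, with eigenfunction $\tilde g>0$. Since $g$ is a Dirichlet eigenfunction there, $\mu\ge\nu$. The function $\Psi=\psi(\sigma_i^2)$ is smooth on the closed hemisphere and vanishes on its boundary. By \eqref{WF}, \eqref{ode} and Lemma \ref{L:drift},
\begin{equation}\label{super}
\cL_M\Psi+\mu_\sharp\Psi=2a\big(\pi_i(s)-\Pi(s_i)\big)\psi'(s_i)\le0.
\end{equation}
Multiplying by $w_M\tilde g$ and integrating by parts gives $(\mu_\sharp-\nu)\int w_M\tilde g\Psi\le0$. Therefore $\mu\ge\mu_\sharp$.

If $\mu=\mu_\sharp$ and $a\ne0$, then \eqref{super} is an identity. Evaluating it at $s=(e_i+e_j)/2$, we find $b_i=\tau b_j$ for all $j\ne i$. So $M$ is conjugate to a multiple of $M_\tau$.

\smallskip\noindent\emph{Step 2. The even case: a touching pair.}
We shall prove that in this case $\mu>\mu_\sharp$. Extend $g$ to a smooth function on $\R^n$ which is even in each variable. Then $g(\sigma)=G(\sigma_1^2,\dots,\sigma_n^2)$, where $G$ is smooth and is not constant on $\triangle$. Since $G$ is Lipschitz on $\triangle$ and $\psi(t)\ge c\sqrt t$, the quotient $(G(s)-G(s'))/\psi(\delta(s,s'))$ tends to zero as $\delta(s,s')\to0$. Hence it attains a positive maximum. After multiplying $G$ by a positive constant, the function
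\[
W(s,s')=G(s)-G(s')-\psi(\delta(s,s'))
\]
is nonpositive on $\triangle\times\triangle$ and vanishes at some pair of distinct points. From now on $(s,s')$ is this pair, and $\delta=\delta(s,s')\in(0,1]$. The two points may lie on the boundary of $\triangle$, and $W$ need not be differentiable there. We use only variations which stay in $\triangle\times\triangle$ and along which the distance is affine.

\smallskip\noindent\emph{Step 3. Second order variations.}
Define
\[
c_{ii}=\min\{s_i,s_i'\},\qquad c_{ij}=\frac{(s_i-s_i')_+(s_j'-s_j)_+}{\delta}\quad(i\ne j).
\]
Then $\sum_jc_{ij}=s_i$, $\sum_ic_{ij}=s_j'$, $\sum_ic_{ii}=1-\delta$ and $\sum_{i\ne j}c_{ij}=\delta$.

Fix $i,j$ with $c_{ij}>0$. Then $s_i>0$ and $s_j'>0$, so the points $s+t(e_i-s)$ and $s'+t(e_j-s')$ belong to $\triangle$ for all small $t$ of either sign. Their difference is $(1-t)(s-s')+t(e_i-e_j)$. If $i=j$, their distance is $(1-t)\delta$. If $i\ne j$, then $s_i>s_i'$ and $s_j<s_j'$, so for small $|t|$ their distance is $(1-t)\delta+t$. Along this line $W$ is smooth and has a maximum at $t=0$. Hence
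\[
\D^2G(s)[e_i-s,e_i-s]-\D^2G(s')[e_j-s',e_j-s']\le\psi''(\delta)\,(\mathbf 1_{\{i\ne j\}}-\delta)^2 .
\]
This includes the case $\delta=1$, in which only pairs $i\ne j$ occur and the distance is constant. Multiplying by $c_{ij}$ and summing, we obtain
\begin{equation}\label{second}
\sum_is_i\D^2G(s)[e_i-s,e_i-s]-\sum_js_j'\D^2G(s')[e_j-s',e_j-s']\le\delta(1-\delta)\psi''(\delta).
\end{equation}

\smallskip\noindent\emph{Step 4. First order variation.}
We have $\sum_iV_i=0$ on $\triangle$, and $V_i=1$ on the face $\{s_i=0\}$. So $s+tV(s)$ and $s'+tV(s')$ belong to $\triangle$ for small $t\ge0$. Let $I$ consist of the indices with $s_i>s_i'$, together with those for which $s_i=s_i'$ and $V_i(s)>V_i(s')$. For small $t\ge0$ the distance between the two points is $\delta+t\dot\delta$, where, by Lemma \ref{L:drift},
\[
\dot\delta=\sum_{i\in I}\big(V_i(s)-V_i(s')\big)=-N\delta+a\sum_{i\in I}\big(\pi_i(s)-\pi_i(s')\big)\le-N\delta+a\Pi(\delta).
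\]
The right derivative of $W$ at $t=0$ is nonpositive, and $\psi'(\delta)>0$. Therefore
\begin{equation}\label{first}
V(s)\cdot\D G(s)-V(s')\cdot\D G(s')\le\big(-N\delta+a\Pi(\delta)\big)\psi'(\delta).
\end{equation}

\smallskip\noindent\emph{Step 5. Conclusion.}
Subtract the eigenvalue equations at $s$ and $s'$. By \eqref{WF}, \eqref{second}, \eqref{first} and \eqref{ode},
\begin{align*}
-\mu\psi(\delta)=-\mu\big(G(s)-G(s')\big)&\le4\delta(1-\delta)\psi''(\delta)+2\big(-N\delta+a\Pi(\delta)\big)\psi'(\delta)\\
&=-\mu_\sharp\psi(\delta)-2\psi'(\delta).
\end{align*}
Thus $\mu>\mu_\sharp$ in the even case. Together with Step 1, this proves the lower bound and the necessity of the condition for equality. Conversely, the odd extension of $\varphi(\theta)$ has weighted mean zero, and it shows that $\mu_1(M_\tau)\le\mu_\sharp$.
\end{proof}

\subsection{Properties of the optimal exponent}

\begin{proof}[Proof of Proposition \ref{P:exp}]
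$i)$ Let $\kappa<\kappa'$. The extremal matrix $M_{\tau'}$ for $\kappa'$ has ratio at least $\kappa$, and it is not conjugate to a multiple of $M_\tau$. By Theorem \ref{T:gap}, $\mu_\sharp(\kappa')=\mu_1(M_{\tau'})>\mu_\sharp(\kappa)$.

\smallskip
$ii)$ For $\kappa=1$ we have $\mu_\sharp=\mu_*=n-1$. Let $\kappa<1$ and $R=\kappa^{-|a|/2}$. The function $w=(\cos^2\theta+\tau\sin^2\theta)^{a/2}$ satisfies $1<w<R$ on $(0,\pi/2)$. Inserting the minimizer $\varphi$ in \eqref{sharp} gives $\mu_\sharp>(n-1)/R$, which settles the case $n\ge3$.

For $n=2$ we need a strict form of the inequality of Piccinini and Spagnolo \cite{PS}. The function $\chi=\sqrt{\mu_\sharp}\,\varphi/(w\varphi')$ runs from $0$ to $\infty$ on $(0,\pi/2)$. By \eqref{phi} and strict convexity in $w$,
\[
\chi'=\sqrt{\mu_\sharp}\,(w^{-1}+w\chi^2)<\sqrt{\mu_\sharp}\,\max\{1+\chi^2,R^{-1}+R\chi^2\}.
\]
Hence
\[
\frac\pi2\sqrt{\mu_\sharp}>\int_0^\infty\frac{d\chi}{\max\{1+\chi^2,R^{-1}+R\chi^2\}}=2\arctan R^{-1/2},
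\]
that is, $\mu_\sharp>\mu_*$.

\smallskip
$iii)$ Note that $\mathsf r(\mu)-1$ has the sign of $\mu-(N-1)$. If $a>0$, then $\mu_\sharp\le n-1<N-1$. Next, for $j>0$, formula \eqref{WF} gives on $\{\sigma_1>0\}$
\begin{equation}\label{power}
-\cL_{M_\tau}\sigma_1^j=j\Big(j+N-2-\frac{j-1+a\Pi(\sigma_1^2)}{\sigma_1^2}\Big)\sigma_1^j .
\end{equation}
If a positive smooth function $\Psi$ on the open hemisphere satisfies $-\cL_{M_\tau}\Psi\ge c\Psi$, then $\mu_\sharp\ge c$. To see this, test with $\phi^2/\Psi$ for compactly supported $\phi$. For $a<0$ we take $j=1$ and use $\Pi(t)\ge\kappa t$. This yields $\mu_\sharp\ge N-1+|a|\kappa$.

\smallskip
$iv)$ We always have $\mathsf r(\mu)>\max\{0,2-N\}$. For $0<a<1$, take $j=1-a$ in \eqref{power} and use $\Pi\le1$. This gives $\mu_\sharp\ge j(j+N-2)=(1-a)(n-1)$, that is, $\alpha_\sharp\ge1-a$. In view of $iii)$, we have $\alpha_\sharp\ge\alpha_0$ in all cases. It remains to bound the limit from above.

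Let $a<0$. As $\kappa\downarrow0$, the weight $m$ increases to $\cos^{N-2}\theta$. The test function $\sin\theta$ gives
\[
\lim_{\kappa\to0}\mu_\sharp\le\frac{\int_0^{\pi/2}\cos^N\theta\,d\theta}{\int_0^{\pi/2}\cos^{N-2}\theta\sin^2\theta\,d\theta}=(N-1)_+,
\]
where the denominator is infinite if $N\le1$. Hence $\lim\alpha_\sharp\le\max\{1,2-N\}$.

Let $a>0$. Then $\kappa^{a/2}m\to\cos^{n-2}\theta\sin^a\theta$ uniformly. Take $j>0$ with $a+2j>1$ and use the test function $(\sin^j\theta-\e)_+$. Letting first $\kappa\to0$ and then $\e\to0$, we get
\[
\lim_{\kappa\to0}\mu_\sharp\le j^2\,\frac{\int_0^{\pi/2}\cos^n\theta\sin^{a+2j-2}\theta\,d\theta}{\int_0^{\pi/2}\cos^{n-2}\theta\sin^{a+2j}\theta\,d\theta}=\frac{j^2(n-1)}{a+2j-1}.
\]
Choose $j=1-a$ if $a<1$, and let $j\to0$ if $a\ge1$. Then $\lim\mu_\sharp\le(1-a)_+(n-1)$, which means $\lim\alpha_\sharp\le(1-a)_+$.
\end{proof}

\section{Pointwise expansions for constant coefficients}\label{S:4}

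For $s\in\R$ define weighted versions of the classes of \cite{CZ} by the norms
\[
\|g\|_{T^s_\ell}=\inf_P\Big\{|P|+\sup_{0<r\le1}\frac{\|g-P\|_{r,\ell}}{r^s}\Big\},\qquad
\|u\|_{\cE^s}=\inf_P\Big\{|P|+\sup_{0<r\le1}\frac{E_r(u-P)}{r^s}\Big\},
\]
where $P$ ranges over polynomials of degree less than $s$. We write $T^s=T_2^s$. The following properties are immediate, and each comes with the corresponding inequality of norms.
\begin{itemize}
\item The classes decrease as $s$ increases, and they contain all polynomials.
\item $C^s(B_1)\subset T^s$ for non-integer $s>0$, and $L^{p,a}(B_1)\subset T_\ell^{-(d+a)/p}$ for $p\ge\ell$.
\item $H^{1,a}(B_1)\subset\cE^{-(d+a)/2}$. If $u\in\cE^s$, then $u\in T^s$ and $\D u\in T^{s-1}$.
\end{itemize}
We also need a product rule. Let $\eta>0$ be non-integer, $\e=\min\{1,\eta\}$, and let $b\in C^\eta(B_1)$ with $b(0)=0$. Writing $bg=bP+b(g-P)$, we see that
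\begin{equation}\label{prod}
\|bg\|_{T^{\min\{s+\e,\eta\}}}\le C\|b\|_{C^\eta(B_1)}\|g\|_{T^s}.
\end{equation}

\begin{Proposition}[Expansion at the origin]\label{P:const}
Let $A$ be constant, $0<\gamma\le\gamma(A_3)$ and $\gamma\notin\Z$. Let $s<\lceil\gamma\rceil$, $s\notin\Z$, $s\ne\gamma$. Then every weak solution to \eqref{PDE} satisfies
\begin{equation}\label{const}
\|u\|_{\cE^{\min\{s,\gamma\}}}\le C\big(E_1(u)+\|f\|_{T_\ell^{s-2}}+\|F\|_{T^{s-1}}\big),
\end{equation}
where $C$ depends only on $d,n,a,\lambda,\Lambda,\gamma,s,\ell$.
\end{Proposition}

\begin{proof}
The proof revolves around the special case
\begin{equation}\label{decay}
\|v\|_{\cE^\gamma}\le CE_1(v)\qquad\text{for all solutions $v$ in $B_1$ with $f=0$ and $F=0$.}
\end{equation}

\smallskip\noindent\emph{Step 1. In any dimension, \eqref{decay} implies \eqref{const}.}
Let $K$ be the sum of the norms on the right of \eqref{const}. The polynomials approximating $f$ and $F$ have degree less than $\gamma-2$ and $\gamma-1$, because $s<\lceil\gamma\rceil$. Subtracting from $u$ the polynomial given by Lemma \ref{L:poly}, we may assume that
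\[
E_1(u)\le CK,\qquad r^2\|f\|_{r,\ell}+r\|F\|_r\le CKr^s\quad\text{for }0<r\le1.
\]
Let $r_j=2^{-j}$, and let $v_j$ solve the homogeneous equation in $B_{r_j}$ with $u-v_j\in H_0^{1,a}(B_{r_j})$. By \eqref{energy}, $E_{r_j}(u-v_j)\le CKr_j^s$. Put $w_0=v_0$ and $w_j=v_j-v_{j-1}$ for $j\geq1$. Then $w_j$ solves the homogeneous equation in $B_{r_j}$, and $E_{r_j}(w_j)\le CKr_j^s$. By \eqref{decay} and scaling, $w_j=\sum_{0\le k<\gamma}H_{j,k}+R_j$, where $H_{j,k}$ is a homogeneous polynomial of degree $k$ and
\[
|H_{j,k}|\le CKr_j^{s-k},\qquad E_r(R_j)\le CKr_j^{s-\gamma}r^\gamma\quad\text{for }r\le r_j.
\]
Note that an integer $k<s$ also satisfies $k<\gamma$. The series $P=\sum_{0\le k<s}\sum_{j\ge0}H_{j,k}$ converges, and $|P|\le CK$. In $B_{r_J}$ we have
\[
u-P=(u-v_J)+\sum_{j\le J}R_j+\sum_{s<k<\gamma}\sum_{j\le J}H_{j,k}-\sum_{k<s}\sum_{j>J}H_{j,k},
\]
where $k$ runs over nonnegative integers. We apply $E_{r_J}$ and sum the geometric series. The second term is at most $CKr_J^{\min\{s,\gamma\}}$, since $s\ne\gamma$. Each of the other terms is at most $CKr_J^s$. This proves \eqref{const}, since $E_r\le CE_{r_J}$ for $r_{J+1}<r\le r_J$.

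\smallskip\noindent\emph{Step 2. Proof of \eqref{decay} when $d=n$.}
We separate variables, as in \cite[Lemma 5.3]{CFV} and \cite[Lemma 2.2]{DLY}. Let $g_j$, $j\ge0$, be an orthonormal basis of $L^2(\Sph,w_Ad\sigma)$ consisting of eigenfunctions, with eigenvalues $0=\mu_0<\mu_1\le\dots$. Let $R=\Lambda^{-1/2}$. In $\{\rho<R\}\subset B_1$ write $v=\sum_jv_j(\rho)g_j(\sigma)$.

For $j\ge1$, \eqref{polar} shows that $v_j$ is a combination of $\rho^{\gamma_j}$ and $\rho^{2-N-\gamma_j}$, where $\gamma_j=\mathsf r(\mu_j)\ge\gamma$. Finiteness of the energy gives $\int_0^R\rho^{N-3}v_j^2\,d\rho<\infty$, which excludes the second power. For $j=0$, the function $\rho^{N-1}v_0'$ is constant. Testing with a function of $\rho$ equal to $1$ near the origin shows that this constant is zero. Hence $v=c+\sum_{j\ge1}c_j\rho^{\gamma_j}g_j$, with $|c|\le C\|v\|_1$. By orthogonality, for $r<R$,
\begin{align*}
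\int_{\{\rho<r\}}|y|^a(v-c)^2&\le(r/R)^{N+2\gamma}\int_{\{\rho<R\}}|y|^a(v-c)^2,\\
\int_{\{\rho<r\}}|y|^aA\D v\cdot\D v&\le(r/R)^{N-2+2\gamma}\int_{\{\rho<R\}}|y|^aA\D v\cdot\D v.
\end{align*}
Since $\rho$ is comparable to $|y|$, \eqref{decay} follows. By Step 1, the proposition holds when $d=n$.

\smallskip\noindent\emph{Step 3. Proof of \eqref{decay} when $d>n$.}
Normalize $E_1(v)=1$. By difference quotients and \eqref{cacc}, every $\partial_x^\nu v$ is a solution in $B_{3/4}$, with $H^{1,a}$ norm at most $C_\nu$. Since $B_{1/2}^{d-n}\times B^n_{1/2}\subset B_{3/4}$, the Sobolev embedding for maps with values in a Hilbert space shows that
\[
B^{d-n}_{1/2}\ni x\longmapsto v(x,\cdot)\in H^{1,a}(B^n_{1/2})
\]
is smooth, with bounds on all derivatives. Put $v^\nu(y)=\partial_x^\nu v(0,y)$. Testing with products $\phi_1(x)\phi_2(y)$, we find that $v^\nu$ is a weak solution in $B^n_{1/2}$ of the $n$-dimensional equation with matrix $A_3$ and data
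\[
f^\nu=\dive_x\big(A_1\D_x\partial_x^\nu v+A_2\D_y\partial_x^\nu v\big)(0,\cdot),\qquad F^\nu=A_2^\top\D_x\partial_x^\nu v(0,\cdot).
\]
We use the classes $\cE^s$ and $T^s$ in dimension $n$, with radii $r\le1/2$. If all the functions $v^\nu$ belong to $\cE^{s-1}$, then $F^\nu\in T^{s-1}$ and $f^\nu\in T^{s-2}$ for all $\nu$. By Step 2, all the $v^\nu$ then belong to $\cE^{\min\{s,\gamma\}}$, provided $s$ is as in the statement. Fix $s_*\in(\gamma,\lceil\gamma\rceil)$ and an integer $j$ with $s_*-j\le-N/2$. All the $v^\nu$ belong to $\cE^{s_*-j}$. Applying the implication with $s=s_*-j+1,\dots,s_*$, we obtain $\|v^\nu\|_{\cE^\gamma}\le C_\nu$ for all $\nu$.

Finally, choose an integer $J\ge\gamma+N/2$. Taylor's formula in $x$ gives
\[
v=\sum_{|\nu|<J}\frac{x^\nu}{\nu!}v^\nu(y)+\mathcal R,\qquad\|\mathcal R(x,\cdot)\|_{H^{1,a}(B^n_{1/2})}+|x|\,\|\D_x\mathcal R(x,\cdot)\|_{L^{2,a}(B^n_{1/2})}\le C|x|^J.
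\]
Hence $E_r(\mathcal R)\le Cr^{J-N/2}\le Cr^\gamma$ for $r\le1/2$. Each term of the sum is a polynomial with bounded coefficients, plus an error which obeys the same bound. We move the monomials of degree greater than $\gamma$ into the error. This proves the bound in \eqref{decay} for $r\le1/2$, and for $r>1/2$ it is trivial.
\end{proof}

\section{Regularity estimates for variable coefficients}\label{S:5}

\subsection{Expansions on the characteristic manifold}

\begin{Proposition}\label{P:var}
Let $\beta,\gamma>0$ be distinct non-integers with $\gamma\le\gamma(A_3(0))$ and $\beta<\lceil\gamma\rceil$. Let the data be of order $\beta$, and assume one of the following:
\begin{itemize}
\item[a)] $A\in C^\eta(B_1)$ for some non-integer $\eta>0$ with $\eta\ge\beta-1$;
\item[b)] $\beta<\gamma<1$.
\end{itemize}
Then every weak solution satisfies $\|u\|_{\cE^{\min\{\beta,\gamma\}}}\le CK$, where $K=E_1(u)+[f,F]_\beta$. The constant depends on $A$ only through $\lambda$, $\Lambda$ and, respectively, $\eta$ and $\|A\|_{C^\eta}$, or the modulus of continuity $\omega$ of $A$.
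\end{Proposition}

\begin{proof}
Take $\ell=\min\{p,2\}$ if $\beta<2$, and $\ell=2$ otherwise. Since $d+a\le D$, we have
\[
\|f\|_{T_\ell^{\beta-2}}+\|F\|_{T^{\beta-1}}\le CK.
\]
The function $u$ solves the equation with the constant matrix $A(0)$ and data $(f,\tilde F)$, where $\tilde F=F+(A-A(0))\D u$.

\smallskip\noindent\emph{Case a).}
Let $\e=\min\{1,\eta\}$. If $\beta>\gamma$, we may decrease $\beta$ so that $\gamma<\beta<\gamma+\e$. Choose non-integers $s_0<\dots<s_J=\beta$ with $s_0\le-(d+a)/2$, $s_j-s_{j-1}\le\e$ and $s_{J-1}<\gamma$. We have $\|u\|_{\cE^{s_0}}\le CK$. If $\|u\|_{\cE^{s_{j-1}}}\le CK$, then \eqref{prod} gives $\|\tilde F\|_{T^{s_j-1}}\le CK$. Proposition \ref{P:const} then gives $\|u\|_{\cE^{\min\{s_j,\gamma\}}}\le CK$. The claim follows after $J$ steps.

\smallskip\noindent\emph{Case b).}
Put $\Phi(r)=r\|\D u\|_r$. Let $v$ solve the homogeneous equation with matrix $A(0)$ in $B_r$, with $u-v\in H^{1,a}_0(B_r)$. By \eqref{energy},
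\[
E_r(u-v)\le C\omega(r)\Phi(r)+CKr^\beta.
\]
As $\gamma<1$, the polynomial in \eqref{decay} is constant. So \eqref{decay} and \eqref{pw} give $t\|\D v\|_{tr}\le Ct^\gamma\|\D v\|_r$ for $0<t<1$. Therefore
\[
\Phi(tr)\le\big(Ct^\gamma+C_t\,\omega(r)\big)\Phi(r)+C_tKr^\beta.
\]
Choose $t$, and then $r_0$, so that the bracket is at most $t^\beta/2$ for $r\le r_0$. By iteration, $\Phi(r)\le CKr^\beta$ for all $r\le1$. Hence $\|\tilde F\|_{T^{\beta-1}}\le CK$, and Proposition \ref{P:const} applies with $s=\beta$.
\end{proof}

\subsection{Schauder estimates}
We use the classical interior estimate for uniformly elliptic equations in divergence form. It is the estimate \eqref{est} with $a=0$, which holds for every non-integer $\beta>0$. See \cite[Chapter 5]{GM}; the term $f$ is put in divergence form by means of the Newtonian potential.

\begin{proof}[Proof of Theorem \ref{T:op}]
In case i), choose $\gamma$ with $\beta<\gamma<\min\{\gamma_0,\lceil\beta\rceil\}$. In case ii), take $\gamma=\gamma_0$ and decrease $\beta$ so that $\gamma<\beta<\lceil\gamma\rceil$. Write $b=\min\{\beta,\gamma\}=k+\alpha$ with $k=\lfloor b\rfloor$, and put $K=\|u\|_{L^{2,a}(B_1)}+[f,F]_\beta$. The data are of order $b$. By scaling, covering and the classical estimate away from $\Sigma_0$, it suffices to prove the conclusions in $B_{1/32}$.

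\smallskip\noindent\emph{Step 1. The Taylor polynomials.}
Let $\zeta\in\Sigma_0\cap B_{1/32}$. We apply \eqref{cacc} and Proposition \ref{P:var}, rescaled to $B_{1/4}(\zeta)$. This gives a polynomial $P_\zeta$ of degree at most $k$ such that
\begin{equation}\label{taylor}
|P_\zeta|\le CK,\qquad E_r\big((u-P_\zeta)(\zeta+\cdot)\big)\le CKr^b\quad\text{for }r\le1/4.
\end{equation}
Put $w=u-P_\zeta$ and $G=A\D P_\zeta+F$. Let $G_0$ and $f_0$ be the Taylor polynomials at $\zeta$ of $G$ and $f$, of degrees $k-1$ and $k-2$. A Taylor polynomial of negative degree is understood to be zero. We claim that
\begin{equation}\label{compat}
S:=\cS(G_0,f_0)=0.
\end{equation}
Translate $\zeta$ to the origin. Let $\phi\in C_c^\infty(B_1\setminus\Sigma_0)$ and $\phi_r=\phi(\cdot/r)$. By \eqref{weak} and \eqref{taylor}, as $r\to0$,
\begin{align*}
r^{d+a-2}\int|y|^{a-2}S(rz)\phi(z)\,dz&=\int|y|^a(f_0\phi_r-G_0\cdot\D\phi_r)\\
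&=\int|y|^a\big((f_0-f)\phi_r+(A\D w+G-G_0)\cdot\D\phi_r\big)=O(r^{d+a+b-2}).
\end{align*}
The integral on the left is a polynomial in $r$ of degree at most $k<b$, so it vanishes identically. Since $\phi$ is arbitrary, \eqref{compat} follows.

\smallskip\noindent\emph{Step 2. Interior estimates.}
Let $z=(x,y)\in B_{1/32}\setminus\Sigma_0$, $\varrho=|y|$ and $\zeta=(x,0)$. By \eqref{compat}, $w$ solves \eqref{PDE} in $B_{\varrho/2}(z)$ with data $(f-f_0,G-G_0)$. For $Z=(X,Y)\in B_{1/2}$ set
\[
\tilde w(Z)=\frac{w(z+\varrho Z)}{\varrho^{b}},\qquad\tilde f(Z)=\frac{(f-f_0)(z+\varrho Z)}{\varrho^{b-2}},\qquad\tilde G(Z)=\frac{(G-G_0)(z+\varrho Z)}{\varrho^{b-1}}.
\]
The rescaled weight $|y/\varrho+Y|^a$ is smooth and bounded away from zero, uniformly in $z$. We absorb it into the coefficients and the data.

Since $B_{\varrho/2}(z)\subset B_{2\varrho}(\zeta)$, \eqref{taylor} gives $\|\tilde w\|_{L^2(B_{1/2})}\le CK$. By Taylor's formula, $\|\tilde G\|_{C^{b-1}}\le CK$ if $b>1$, and $\|\tilde f\|_{C^{b-2}}\le CK$ if $b>2$. If $b<2$ and $p=D/(2-b)$, then
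\[
\|\tilde f\|_{L^p(B_{1/2})}\le C\varrho^{2-b-(d+a)/p}\|f\|_{L^{p,a}(B_1)}\le CK .
\]
If $b<1$, then $G=F$, and in the same way $\|\tilde G\|_{L^q(B_{1/2})}\le CK$ with $q=D/(1-b)$. As $D\ge d$, the classical estimate yields $\|\tilde w\|_{C^b(B_{1/4})}\le CK$. Scaling back,
\begin{equation}\label{whit}
|\D^j(u-P_\zeta)(z)|\le CK|y|^{b-j}\quad(0\le j\le k),\qquad[\D^ku]_{C^{0,\alpha}(B_{|y|/4}(z))}\le CK.
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $z,z'\in B_{1/32}\setminus\Sigma_0$ have projections $\zeta,\zeta'$ on $\Sigma_0$, and let $r=|z-z'|$. We claim that $|\D^ku(z)-\D^ku(z')|\le CKr^\alpha$. If $r<|y|/4$, this is contained in \eqref{whit}. Otherwise $|y|,|y'|\le5r$. Since $B_r(\zeta)\subset B_{2r}(\zeta')$, \eqref{taylor} gives $\|(P_\zeta-P_{\zeta'})(\zeta+\cdot)\|_r\le CKr^b$. By equivalence of norms on polynomials, the constant tensors $\D^kP_\zeta$ and $\D^kP_{\zeta'}$ differ by at most $CKr^\alpha$. The claim now follows from \eqref{whit} at $z$ and at $z'$.

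By \eqref{taylor} and \eqref{whit}, the derivatives $\D^ju$ with $j\le k$ are bounded by $CK$ in $B_{1/32}\setminus\Sigma_0$. Since $n\ge2$, every segment is a limit of segments avoiding $\Sigma_0$. Hence the derivatives of order $j<k$ are Lipschitz, all derivatives up to order $k$ extend continuously to $\Sigma_0$, and the fundamental theorem of calculus holds for them on every segment. Therefore $\|u\|_{C^b(B_{1/32})}\le CK$.

Suppose finally that $b>1$. Then $a\neq0$, since $\gamma(M)=1$ for all $M$ when $a=0$. The linear part of $S$ at $\zeta$ is $a\,y\cdot G_y(\zeta)$, so \eqref{compat} gives $G_y(\zeta)=0$. By \eqref{whit}, $\D u(\zeta)=\D P_\zeta(\zeta)$. Thus $(A\D u+F)_y(\zeta)=0$.
\end{proof}

\section{Optimality and proof of the main result}\label{S:6}

\begin{Proposition}[Optimality]\label{P:opt}
Let $a+n>0$ and $a\ne0$. Let $M$ be symmetric and positive definite, and let $\gamma=\gamma(M)$.
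\begin{itemize}
\item[i)] Let $A$ be constant with $A_3=M$. There is a weak solution with polynomial $f$ and $F$ which is not of class $C^\beta$ near $0$ for any $\beta>\gamma$. If $\gamma\notin\Z$, one can take $f=0$ and $F=0$.
\item[ii)] If $\gamma\notin\Z$, there are data of order $\gamma$, with $A_3=M$ on $\Sigma_0$, and a weak solution which is not of class $C^\gamma$ near $0$.
\item[iii)] Let $\gamma\notin\Z$, and let $A\in C^\eta(B_1)$ satisfy \eqref{ell} and $A_3(0)=M$, where $\eta>(\gamma-1)_+$ is not an integer. Then the homogeneous equation has a weak solution in a small ball about $0$ which is not of class $C^\beta$ near $0$ for any $\beta>\gamma$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $h$ be as in \eqref{h}. By Theorem \ref{T:gap} and Proposition \ref{P:exp}, $\gamma<1$ if $a>0$, and $\gamma>1$ if $a<0$.

\smallskip
$i)$ A homogeneous function of degree $\gamma$ which is $C^\beta$ near $0$ for some $\beta>\gamma$ is a polynomial, by Taylor's formula and scaling. So we can take $u=h$, unless $h$ is a polynomial of degree $k=\gamma\ge2$.

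In that case $\cT$ is not injective on the homogeneous polynomials of degree $k$ in $y$. Hence some such polynomial $S$ lies outside its range. Put $F=\D_yS/(ak)$ and $f=-\dive_y F$, so that $\cS(F,f)=S$. Let $u\in H_0^{1,a}(B_2^n)$ solve the $n$-dimensional equation with these data, and regard it as a solution in $B_1\subset\R^d$. Suppose that $u$ is $C^\beta$ near $0$ with $\beta>k$. Then $\cT u=-S$ pointwise near $0$. The part $P_k$ of degree $k$ of its Taylor polynomial then satisfies $\cT P_k=-S$, which is impossible.

\smallskip
$ii)$ We take $A_1=\mathbb I$, $A_2=0$ and $f=0$. If $\gamma>1$, set
\[
A_3=M,\qquad u=h\log\rho,\qquad F=-\frac{2\gamma+N-2}{\gamma+N-2}\,\frac h{\rho^2}\,(0,y).
\]
By \eqref{polar}, $\dive(|y|^aA\D u)=(2\gamma+N-2)|y|^ah\rho^{-2}$. By Euler's identity this equals $-\dive(|y|^aF)$. The field $F$ depends only on $y$, is smooth for $y\ne0$, and is homogeneous of degree $\gamma-1$. Hence $F\in C^{\gamma-1}(B_1)$.

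If $\gamma<1$, put $c=(2\gamma+N-2)/\mu_1(M)$ and
\[
A_3=M-\frac c{\log(R/\rho)}\Big(M-\frac{y\otimes y}{\rho^2}\Big),\qquad u=h\log(R/\rho),\qquad F=0.
\]
For large $R$, the matrix $A_3$ is uniformly elliptic and uniformly continuous in $B_1$, with $A_3=M$ on $\Sigma_0$. The corresponding operator is the one in \eqref{polar}, with $\cL_M$ multiplied by $1-c/\log(R/\rho)$. Applied to $u$, it gives $\big(c\mu_1(M)-(2\gamma+N-2)\big)h\rho^{-2}=0$.

In both cases $u$ is a weak solution across $\Sigma_0$, by the argument used for $h$. Since $u=o(|z|^{\lfloor\gamma\rfloor})$, regularity of class $C^\gamma$ would imply $u=O(|z|^\gamma)$, which is false.

\smallskip
$iii)$ Let $\e=\min\{1,\eta\}$, and choose $s\in(\gamma,\lceil\gamma\rceil)$ with $s\le\min\{\gamma+\e,\eta+1\}$. For $0<t<1$ let $A^t=A(t\,\cdot)$. Let $u_t$ solve the homogeneous equation with matrix $A^t$ in $B_1$, with $u_t-h\in H_0^{1,a}(B_1)$. By \eqref{energy} and Proposition \ref{P:var}, $\|u_t\|_{\cE^\gamma}\le C$ uniformly in $t$.

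The difference $u_t-h$ solves the equation with matrix $A(0)$, $f=0$ and $F=(A^t-A(0))\D u_t$. By \eqref{prod}, $\|F\|_{T^{s-1}}\le Ct^\e$. So \eqref{energy} and Proposition \ref{P:const} give $\|u_t-h\|_{\cE^\gamma}\le Ct^\e$. If $u_t$ is $C^\beta$ near $0$ for some $\beta>\gamma$, it follows that
\[
\limsup_{r\to0}\ r^{-\gamma}\inf_{\deg P<\gamma}\|h-P\|_r\le Ct^\e.
\]
By homogeneity, the left-hand side is a positive constant independent of $t$. This is a contradiction for small $t$, and $u_t(\cdot/t)$ is the required solution in $B_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{ratio} and Theorem \ref{T:gap}, $\gamma(A_3)\ge\alpha_\sharp$ on $\Sigma_0\cap B_1$. So i) and ii) follow from Theorem \ref{T:op}. The matrix $M_\tau$ has ratio $\kappa$, and $\gamma(M_\tau)=\alpha_\sharp$. Hence iii) follows from Proposition \ref{P:opt}~i) if $\beta>\alpha_\sharp$, and from Proposition \ref{P:opt}~ii) if $\beta=\alpha_\sharp$.
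\end{proof}

\section{Curved characteristic manifolds}\label{S:7}

Let $\Gamma\subset\R^d$ be a smooth, properly embedded submanifold of codimension $n$, with $0\in\Gamma$. Replace $|y|$ by $\dist(z,\Gamma)$ in \eqref{PDE} and in all weighted norms.

\begin{Corollary}
Suppose that at each point of $\Gamma\cap B_1$ the quadratic form of $A$, restricted to the normal space of $\Gamma$, has ratio at least $\kappa$. Then the estimates of Theorem \ref{T:main}~i) and ii) hold with $B_{1/2}$ replaced by a ball $B_r$. The radius $r$ depends only on $\Gamma$, and the constant depends also on $\Gamma$.
\end{Corollary}

\begin{proof}
Let $\chi$ parametrize $\Gamma$ near $0$, and let $\nu_1,\dots,\nu_n$ be a smooth orthonormal normal frame. The map $\Theta(x,y)=\chi(x)+\sum_iy_i\nu_i(x)$ is a smooth diffeomorphism near $0$, and $\dist(\Theta(x,y),\Gamma)=|y|$. Let $J$ be its Jacobian matrix. Then $u\circ\Theta$ solves \eqref{PDE} in a small ball, with data
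\[
\tilde A=|\det J|\,J^{-1}(A\circ\Theta)J^{-\top},\qquad\tilde f=|\det J|\,f\circ\Theta,\qquad\tilde F=|\det J|\,J^{-1}(F\circ\Theta).
\]
These have the same regularity as $(A,f,F)$. On $\Sigma_0$ the last $n$ rows of $J^{-1}$ are $\nu_1,\dots,\nu_n$. Thus $\tilde A_3=|\det J|\,(A\nu_i\cdot\nu_j)_{i,j}$ satisfies \eqref{ratio}, and Theorem \ref{T:main} applies after a rescaling.
\end{proof}

\end{document}
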